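# The nonrepetitive chromatic number is exponential in treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vertex colouring is nonrepetitive if no path has the same colour sequence on its two halves. It has been open whether graphs of treewidth $k$ have nonrepetitive colourings with polynomially many colours: the best known bounds were $\binom{k+2}{2}$ and $4^k$. We show that they do not, by constructing graphs of treewidth $k$ that need more than $1.27^k$ colours. The construction resembles the recursion that Hodor and Micek used to separate linear from centered colourings. We also lower the upper bound to $O(k^2 2^k)$ and raise the lower bound for planar graphs from 11 to 13.

## 1. Introduction

Let $c$ be a vertex colouring of a graph $G$. A path $u_1\dots u_{2t}$ is *repetitive* if $c(u_i)=c(u_{t+i})$ for $1\le i\le t$. The colouring is *nonrepetitive* if no path is repetitive; in particular, it is then proper. The *nonrepetitive chromatic number* $\pi(G)$ is the least number of colours in a nonrepetitive colouring of $G$. Its study goes back to Alon, Grytczuk, Hałuszczak and Riordan [2]. Let $\pi_k$ be the maximum of $\pi(G)$ over all finite graphs of treewidth at most $k$.

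### Previous results

Barát and Varjú [3] and Kündgen and Pelsmajer [11] independently proved that $\pi_k$ is finite. The best known bounds were
$$\binom{k+2}{2}\le \pi_k\le 4^k .$$
The lower bound is due to Albertson, Chappell, Kierstead, Kündgen and Ramamurthi [1], and the upper bound to Kündgen and Pelsmajer [11]. See also Wood's survey [12].

Whether $\pi_k$ is bounded by a polynomial in $k$ is stated as an open question by Barát and Wood [4], and again by Dujmović, Joret, Kozik and Wood [7]. The latter authors proved that the answer is positive for pathwidth: graphs of pathwidth $k$ satisfy $\pi\le 2k^2+6k+1$.

For planar graphs, Dujmović, Esperet, Joret, Walczak and Wood [5] proved that $\pi\le 768$. The best known lower bound was 11, due to Ochem (see [6, 12]).

### New results

Our main theorem answers the treewidth question in the negative. Let $\tau=(1+\sqrt5)/2$.

**Theorem 1.** For every $k\ge1$ there is a chordal graph $G_k$ of treewidth $k$ with
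$$\pi(G_k)\ge \tau^{k/2}>1.27^k .$$

Thus $\pi_k=2^{\Theta(k)}$. Graphs of treewidth $t-2$ have no $K_t$ minor, so $K_t$-minor-free graphs can also require $2^{\Omega(t)}$ colours.

We also improve the upper bound by an exponential factor, and improve the planar lower bound.

**Theorem 2.** For every $k\ge 1$ we have $\pi_k\le 40k^2\,2^k$.

**Theorem 3.** There is a planar graph $G$ of treewidth at most 3 with $\pi(G)\ge13$.

### The method

Hodor and Micek [10] separate linear from centered colourings by iterating an operation $L(F,p)$. It hangs copies of the previous graph $F$, each completely joined to one vertex, from a skeleton whose size is tuned to the current number of colours. Their analysis rests on two observations. First, each copy can reuse the whole old palette apart from one blocked colour. Second, a path enters at most two copies, so it suffices to compare copies in pairs. For linear colourings, this makes reusing the palette almost free.

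Our construction has a similar recursive form, and we track two analogous things: the colours blocked for a copy, and the paths through a pair of copies. For nonrepetitive colourings the outcome is the opposite. When two suitably placed copies reuse a colour, a path through both hands a blocked colour down to the next generation. So either the palette grows or the blocked sets grow. To exploit this, we hang copies from edges as well as from vertices, and we measure both kinds of growth with one potential.

Sections 2, 3 and 4 prove Theorems 1, 2 and 3, respectively, and can be read independently.

## 2. The exponential lower bound

### Blocked colours

Let $c$ be a nonrepetitive colouring of a finite graph $G$. A *near-square* is a path
$$x_1\dots x_s\;z\;y_1\dots y_s\qquad(s\ge0)$$
with $c(x_i)=c(y_i)$ for all $i$. Its *centre* is $z$. It *ends* at its last vertex, which is $y_s$ if $s\geq 1$ and $z$ if $s=0$.

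For a subgraph $H$ of $G$ and $v\in V(H)$, the set of colours *blocked* at $v$ is
$$B_H(v)=\{c(z): z\text{ is the centre of a near-square in $H$ ending at }v\}.$$
It always contains $c(v)$. For a colour $\gamma$, put
$$r_H(\gamma)=\max\{|B_H(v)|: v\in V(H),\ c(v)=\gamma\},$$
with $r_H(\gamma)=0$ if $\gamma$ does not occur on $H$. Both $B_H(v)$ and $r_H(\gamma)$ are nondecreasing as $H$ grows. Define
$$\Phi(H,c)=\sum_\gamma r_H(\gamma),\qquad \Phi(G)=\min_c\Phi(G,c),$$
where the minimum is over all nonrepetitive colourings of $G$. If $c$ uses $N$ colours, then the sum has $N$ nonzero terms, each at most $N$. Hence
$$\Phi(G)\le\pi(G)^2. \tag{1}$$

Suppose that $H$ has no isolated vertices. To each near-square in $H$ we assign an edge of $H$, its *hinge*. The hinge is $x_sz$ if $s\ge1$, and is an arbitrary edge at $z$ if $s=0$.

**Lemma 4.** Consider a near-square in $H$ that ends at $v$ and has centre $z$ and hinge $e$. Let $w\in V(G)\setminus V(H)$ be adjacent to $v$.

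1. We have $c(w)\ne c(z)$.
2. Suppose that $u\in V(G)\setminus V(H)$ is adjacent to both ends of $e$, that $u\neq w$, and that $c(u)=c(w)$. Then $x_1\dots x_s\,u\,z\,y_1\dots y_s\,w$ is a near-square with centre $z$ ending at $w$.

*Proof.* If $c(w)=c(z)$, then the path $x_1\dots x_s\,z\,y_1\dots y_s\,w$ is repetitive. This proves part 1. In part 2, the listed vertices are distinct, consecutive ones are adjacent, and the colour sequences before and after $z$ agree. ∎

### The construction

Let $F$ and $F'$ be nonempty graphs and let $p$ be a positive integer. Put $H_0=K_2$, and obtain $H_{i+1}$ from $H_i$ as follows.

- For every vertex $v$ of $H_i$, add a new copy of $F$ and join all its vertices to $v$.
- For every edge $e$ of $H_i$, add a new copy of $F'$ and join all its vertices to both ends of $e$.

No $H_i$ has an isolated vertex. Set $L(F,F',p)=H_p$.

**Lemma 5.** If $p\le\Phi(F)+\Phi(F')$, then $\Phi(L(F,F',p))\ge p$.

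*Proof.* Let $c$ be a nonrepetitive colouring of $H_p$, and put
$$a_i=\max\{|B_{H_i}(v)|:v\in V(H_i)\}.$$
Then $1\le a_0\le a_1\le\dots\le a_p$. If this sequence is strictly increasing, then $\Phi(H_p,c)\ge a_p>p$. So assume that $a_i=a_{i+1}=a$ for some $i<p$.

Choose $v\in V(H_i)$ with exactly $a$ blocked colours, say $B_{H_i}(v)=\{\beta_1,\dots,\beta_a\}$. For each $j$, choose a near-square in $H_i$ that ends at $v$ and whose centre has colour $\beta_j$. Let $e_j$ be its hinge.

In the step from $H_i$ to $H_{i+1}$, let $D$ be the copy of $F$ attached to $v$, and let $C_j$ be the copy of $F'$ attached to $e_j$. The copies $C_j$ need not be distinct, but each is disjoint from $D$. We claim that every colour $\gamma$ satisfies
$$r_{H_{i+1}}(\gamma)\ \ge\ r_D(\gamma)+\frac1a\sum_{j=1}^a r_{C_j}(\gamma). \tag{2}$$

If $\gamma$ does not occur on $D$, then $r_D(\gamma)=0$. In this case (2) holds because $r_{H_{i+1}}(\gamma)\ge r_{C_j}(\gamma)$ for every $j$.

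Suppose that $\gamma$ occurs on $D$. Choose $w\in V(D)$ with $c(w)=\gamma$ and $|B_D(w)|=r_D(\gamma)$. Let $J$ be the set of indices $j$ such that $\gamma$ occurs on $C_j$. For $j\in J$, apply Lemma 4(2) with a vertex $u\in V(C_j)$ of colour $\gamma$. This gives $\beta_j\in B_{H_{i+1}}(w)$.

By Lemma 4(1), no $\beta_j$ occurs on $D$, so no $\beta_j$ belongs to $B_D(w)$. Therefore
$$r_{H_{i+1}}(\gamma)\ \ge\ |B_{H_{i+1}}(w)|\ \ge\ r_D(\gamma)+|J|.$$
Now $r_{C_j}(\gamma)\le a_{i+1}=a$ for $j\in J$, while $r_{C_j}(\gamma)=0$ for $j\notin J$. Hence $|J|\ge\frac1a\sum_j r_{C_j}(\gamma)$, which proves (2).

The restrictions of $c$ to $D$ and to each $C_j$ are nonrepetitive. Summing (2) over all colours therefore gives
$$\Phi(H_p,c)\ \ge\ \Phi(H_{i+1},c)\ \ge\ \Phi(D,c)+\frac1a\sum_{j=1}^a\Phi(C_j,c)\ \ge\ \Phi(F)+\Phi(F')\ \ge\ p. \qquad ∎$$

**Proof of Theorem 1.** Let $f_0=1$, $f_1=2$ and $f_k=f_{k-1}+f_{k-2}$ for $k\geq 2$. Since $\tau^2=\tau+1$, induction gives $f_k\ge\tau^k$. Define
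$$G_0=K_1,\qquad G_1=K_2,\qquad G_k=L(G_{k-1},G_{k-2},f_k)\quad(k\ge2).$$
We have $\Phi(G_0)=1$ and $\Phi(G_1)=2$. By Lemma 5 and induction, $\Phi(G_k)\ge f_k$. By (1), $\pi(G_k)\ge\sqrt{f_k}\ge\tau^{k/2}$.

It remains to check that $G_k$ is chordal with clique number $k+1$, and hence has treewidth $k$. This is clear for $k\le1$. For $k\ge2$, by induction, the join of $G_{k-1}$ with $K_1$ and the join of $G_{k-2}$ with $K_2$ are both chordal with clique number $k+1$. The graph $G_k$ is obtained from $K_2$ by repeatedly gluing on these joins along a vertex or an edge. Gluing two graphs along a clique preserves chordality, and every clique of the result lies in one of the two graphs. ∎

## 3. The upper bound

We construct a colouring with two properties: the colours on an edge reveal which end comes first in an elimination order, and no monotone path is repetitive. The proof uses Erdős's random tournaments [8], a weight function in the style of Erdős and Selfridge [9], and shortcutting of paths in chordal graphs as in [11].

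Fix $k\ge1$, and put $N=40k^22^k$ and $\ell=2k(k+2)$.

**Lemma 6.** There is a tournament on $N$ vertices in which every set of at most $k$ vertices has at least $\ell$ common out-neighbours.

*Proof.* It suffices to consider sets of size exactly $k$. In a uniformly random tournament, the number of common out-neighbours of such a set is binomial with mean $\mu=(N-k)2^{-k}\ge39k^2$. We have $\ell\le 6k^2\le\mu/2$. By Chernoff's inequality, the number is less than $\ell$ with probability at most $e^{-\mu/8}\le e^{-4.8k^2}$.

Also, $\ln N\le \ln 40+2(k-1)+k\ln 2\le4.4k$. So there are at most $N^k\le e^{4.4k^2}$ sets, and a union bound completes the proof. ∎

**Proof of Theorem 2.** Let $G$ have treewidth at most $k$. Adding edges does not decrease $\pi$. So we may assume that $V(G)$ is ordered so that the earlier neighbours of each vertex, called its *parents*, form a clique of size at most $k$. A path is *increasing* if each of its vertices is earlier than the next.

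We colour the vertices in order, using the vertices of the tournament from Lemma 6 as colours. A colour is *permitted* for $w$ if it is a common out-neighbour of the colours of the parents of $w$. At least $\ell$ colours are permitted, and we always use one of them. Consequently the colouring is proper, and the colours of the ends of an edge determine which end is earlier.

*Step 1: increasing paths.* A *threat* at $w$ is a pair $(P,t)$ such that

- $P=u_1\dots u_m$ is an increasing path with $u_m=w$,
- $t$ is an integer with $t\le m\le2t$, and
- $c(u_i)=c(u_{i-t})$ for $t<i\le m$.

Its *weight* is $(k+2)^{m-2t}$. Let $W(w)$ be the total weight of the threats at $w$. This depends only on the colours of $w$ and earlier vertices. We choose the colours so that $W(w)<1$ for every $w$.

Suppose this holds for all vertices before $w$. At most $k^{t-1}$ increasing paths on $t$ vertices end at $w$. So, whatever colour $w$ receives, the threats with $m=t$ have total weight at most
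$$\sum_{t\ge1}\frac{k^{t-1}}{(k+2)^t}=\frac12 .$$

A threat with $m>t$ arises by appending $w$ to a threat at a parent of $w$, which multiplies the weight by $k+2$. Each threat at a parent extends in this way for at most one choice of $c(w)$. Summed over all choices of $c(w)$, the threats with $m>t$ therefore have total weight less than $k(k+2)=\ell/2$. So for some permitted colour their weight is less than $1/2$. Giving $w$ this colour ensures that $W(w)<1$.

A repetitive increasing path would give a threat of weight 1. Hence there is none.

*Step 2: all paths.* Suppose that $P=u_1\dots u_{2t}$ is a shortest repetitive path. The colouring is proper, so $t\ge2$. Call an internal vertex of $P$ a *peak* if it is later than both of its neighbours on $P$. These two neighbours are then its parents, so they are adjacent.

Suppose that $u_i$ is a peak, and let $u_j$, with $|i-j|=t$, be its partner in the other half. If $i\in\{t,t+1\}$, then $u_j$ is an end of $P$. Otherwise $u_{i-1}u_iu_{i+1}$ lies in one half and has the same colour sequence as $u_{j-1}u_ju_{j+1}$, so $u_j$ is a peak too. In both cases $u_i$ and $u_j$ are not consecutive on $P$, and omitting both gives a shorter repetitive path. Hence $P$ has no peak.

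Put $\varepsilon_i=1$ if $u_i$ is earlier than $u_{i+1}$, and $\varepsilon_i=0$ otherwise. As there is no peak, $\varepsilon_1\le\dots\le\varepsilon_{2t-1}$. As colours determine the direction of each edge,
$$\varepsilon_1=\varepsilon_{t+1}\ge\varepsilon_{t-1}=\varepsilon_{2t-1}.$$
So all the $\varepsilon_i$ are equal, and $P$ or its reverse is a repetitive increasing path. This contradicts Step 1. ∎

## 4. Planar graphs

To stay planar, we hang paths from edges. It is convenient to work with an infinite graph. A *ray* is a one-way infinite path.

Start with one edge. In each round, for every edge $e$ created in the previous round, attach a countably infinite family of new disjoint rays, each completely joined to both ends of $e$. Let $U$ be the union over all rounds.

The join of $K_2$ with a finite path is planar and has treewidth at most 3. Gluing along an edge preserves both properties, so every finite subgraph of $U$ has them. If every finite subgraph of $U$ had a nonrepetitive 12-colouring, then by König's lemma so would $U$. To prove Theorem 3, we therefore assume that $c$ is a nonrepetitive 12-colouring of $U$ and derive a contradiction.

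No path has the colour pattern $\alpha\beta\alpha\beta$. So every ray uses at least three colours, and has infinitely many vertices whose two neighbours on the ray have different colours.

### Missing colours

Let $R$ be a ray attached to an edge $e$. Its *type* is the set of triples $(z,c(x),c(u))$ such that $z$ is an end of $e$, $x\in R$, and $u$ is either a neighbour of $x$ on $R$ or a vertex of a ray attached to $zx$.

For each $e$ there are finitely many types, so we can choose two distinct rays $R(e)$ and $R^*(e)$ attached to $e$ with the same type. They lie in different components of the graph obtained from $U$ by deleting both ends of $e$. Indeed, every later ray is attached to an edge, and so cannot connect two components. Now replace $R(e)$ by a tail of itself on which every colour that occurs does so infinitely often.

The vertices of $R(xy)$ are *children* of $x$ and of $y$, and $x,y$ are their *parents*. A *ray-neighbour* of a vertex of $R(e)$ is a neighbour on $R(e)$. Let $M(v)$ be the set of those of the 12 colours that occur on no child of $v$.

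**Lemma 7.**

- (a) $M(x)$ contains $c(x)$ and the colours of the parents of $x$.
- (b) If $x,y$ are ray-neighbours, then $c(y)\in M(x)$ or $c(x)\in M(y)$.
- (c) If $x',y,x$ are consecutive on some $R(e)$, in either direction, and $c(x')=c(x)$, then $c(y)\in M(x)$.
- (d) Let $z$ be a parent of $x$ and let $w$ be a child of $x$. If $c(w)$ occurs on a ray-neighbour of $x$ or on $R(zx)$, then $c(z)\in M(w)$.

*Proof.* (a) The colouring is proper, so $c(x)\in M(x)$. Let $x\in R(e)$ and let $z$ be an end of $e$. Some $x^*\in R^*(e)$ has colour $c(x)$. A child $w$ of $x$ with colour $c(z)$ would give the repetitive path $x^*zxw$.

(b) Otherwise $x$ has a child $u$ of colour $c(y)$, and $y$ has a child $w$ of colour $c(x)$. Then $uxyw$ is repetitive.

(c) A child $w$ of $x$ with colour $c(y)$ would give the repetitive path $x'yxw$.

(d) Let $x\in R(e)$. By the equality of types, the component containing $R^*(e)$ contains an edge $x^*u^*$ such that $c(x^*)=c(x)$, $c(u^*)=c(w)$, and $u^*$ is adjacent to $z$. A child $w'$ of $w$ with colour $c(z)$ would give the repetitive path $x^*u^*zxww'$. ∎

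Parts (a)–(c) use paths on at most four vertices, in the spirit of the earlier lower bounds [1, 3, 6]. Part (d) is the handing down of a blocked colour from Lemma 4(2).

Write $x\to y$ if $x$ and $y$ are ray-neighbours and $c(y)\in M(x)$. Call $x$ *heavy* if $x\to y$ and $x\to y'$ for some $y,y'$ of different colours.

**Lemma 8.** Suppose that $R(e)$ has no heavy vertex. Then $R(e)$ uses at least four colours, and all but finitely many $x\in R(e)$ satisfy $x\to y$ for some $y$.

*Proof.* Write $R(e)=x_0x_1\dots$. We first show that $x_i\to x_{i-1}$ implies $x_{i+1}\to x_i$. If $c(x_{i-1})=c(x_{i+1})$, this follows from (c). Otherwise $x_i\not\to x_{i+1}$, since $x_i$ is not heavy, and it follows from (b).

Thus either $x_{i+1}\to x_i$ for all large $i$, or this holds for no $i$. In the latter case (b) gives $x_i\to x_{i+1}$ for all $i$. This proves the second assertion.

Suppose that $R(e)$ uses only three colours. Then $c(x_{i-1})=c(x_{i+1})$ for infinitely many $i$, as otherwise the colour sequence is eventually periodic with period 3. For each such $i$, part (c) gives $x_{i+1}\to x_i$ and $x_{i-1}\to x_i$. So the first alternative above holds, and for a large such $i$ we also have $x_{i-1}\to x_{i-2}$. Finally, $c(x_{i-2})\ne c(x_i)$, since $x_{i-2}x_{i-1}x_ix_{i+1}$ is not repetitive. Hence $x_{i-1}$ is heavy, a contradiction. ∎

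### Neighbourhoods with seven colours

For an edge $vy$, let $T(v,y)$ be the smallest set of neighbours of $v$ that contains $y$ and contains $R(vw)$ whenever it contains $w$. Each vertex of $T(v,y)\setminus\{y\}$ has as its parents $v$ and a vertex of $T(v,y)$. In particular,
$$\text{if $y$ is a child of $v$, then no colour of $M(v)$ occurs on $T(v,y)$.} \tag{3}$$

**Lemma 9.** Let $T=T(v,y)$, and let $\Gamma$ be a set of seven colours with $c(T)\subseteq\Gamma$. Then $c(T)=\Gamma$. Moreover, for every three-element set $D\subseteq\Gamma$, some child $w$ of $v$ satisfies $c(w)\in D$ and $|M(w)\cap\Gamma|\ge4$.

*Proof.* For $w\in T$, let $Q(w)$ be the set of colours on $R(vw)$. Then $Q(w)\subseteq\Gamma\setminus M(w)$ and $|Q(w)|\ge3$. Together with (a), this gives the following fact.

(∗) If $z\in T$ and $w\in R(vz)$ is heavy, then $M(w)$ contains four distinct colours of $\Gamma$, namely those of $z$, $w$ and the two ray-neighbours of $w$. The set $Q(w)$ consists of the other three colours of $\Gamma$.

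*Step 1: some $R(vz)$ with $z\in T$ has a heavy vertex.* Suppose not. By Lemma 8, every $w\in T$ has $|Q(w)|\ge4$, and so $|M(w)\cap\Gamma|\le3$.

By Lemma 8 again, we can choose $x\in R(vy)$ with differently coloured ray-neighbours $x',x''$ such that $x\to x'$. Then $M(x)$ contains $c(x)$, $c(y)$ and $c(x')$. So $Q(x)$ consists of the other four colours of $\Gamma$, and in particular contains $c(x'')$. This colour occurs infinitely often on $R(vx)$, so there is $w\in R(vx)$ with $c(w)=c(x'')$ and $w\to w'$ for some $w'$.

By (a) and (d), $M(w)$ contains $c(w)$, $c(w')$, $c(x)$ and $c(y)$. The first two are distinct colours in $Q(x)$, and the last two are distinct colours in $\Gamma\setminus Q(x)$. This contradicts $|M(w)\cap\Gamma|\le3$.

*Step 2: a ray of heavy vertices.* Let $w_0$ be a heavy vertex given by Step 1. By (∗), $R(vw_0)$ uses three colours, so by Lemma 8 it contains a heavy vertex $w_1$. Continuing in this way gives a ray $w_0w_1\dots$ of heavy children of $v$ with $w_{i+1}\in R(vw_i)$.

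Put $c_i=c(w_i)$ and $Q_i=Q(w_i)$. By (∗), we have $|M(w_i)\cap\Gamma|\ge4$, $|Q_i|=3$, and
$$\Gamma=\{c_i\}\sqcup Q_i\sqcup Q_{i+1},\qquad c_{i+1}\in Q_i .$$
It follows that $c(T)=\Gamma$, that any three consecutive terms of $(c_i)$ are distinct, and that
$$Q_{i+2}=(Q_i\setminus\{c_{i+1}\})\cup\{c_i\}.$$

*Step 3: some $c_i$ lies in $D$.* Suppose not. Then $Q_{i+2}\cap D=Q_i\cap D$ and $D\subseteq Q_i\cup Q_{i+1}$ for all $i$. So $|Q_i\cap D|\ge2$ for all $i$ of one parity. For such $i$, both $c_i$ and $c_{i+3}$ lie in $Q_{i+2}\setminus D$, which has at most one element. Hence $c_{i+3}=c_i$.

For $i\ge1$ of the other parity we have $c_{i+3}\ne c_i$, as otherwise $w_{i-1}\dots w_{i+4}$ is repetitive. Since $|\Gamma\setminus D|=4$, the colour $c_{i+3}$ is then the unique element of $\Gamma\setminus D$ other than $c_i,c_{i+1},c_{i+2}$.

In both cases, $c_{i+3}$ is determined by the three preceding terms and the parity of $i$. So the colour sequence of the ray $w_0w_1\dots$ is eventually periodic, a contradiction. ∎

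### Proof of Theorem 3

*Some set $T(v,y)$ uses at most seven colours.* Take an edge $z_1z_2$ and a vertex $x\in R(z_1z_2)$ whose ray-neighbours have different colours $\alpha,\beta$. Let $y_0$ be a child of $x$ and let $y_1\in R(xy_0)$. By (a) and (3), the set $T(x,y_1)$ avoids $c(x)$, $c(z_1)$ and $c(z_2)$. If it also avoids $\alpha$ and $\beta$, then it uses at most seven colours.

Otherwise some $w\in T(x,y_1)$ has colour $\alpha$ or $\beta$. Its parents are $x$ and a child $y'$ of $x$. By (a) and (d),
$$M(w)\supseteq\{c(w),\,c(y'),\,c(x),\,c(z_1),\,c(z_2)\}.$$
These five colours are distinct: the first two are distinct and lie outside $M(x)$, while the last three are distinct and lie in $M(x)$. By (3), the set $T(w,y)$ uses at most seven colours for any child $y$ of $w$.

*Some vertex $x$ that has parents satisfies $|M(x)|\ge5$.* Take a set $T(v,y)$ using at most seven colours. Extend its colour set to a seven-element set $\Gamma$ not containing $c(v)$. Lemma 9 gives a child $x$ of $v$ with $|M(x)\cap\Gamma|\ge4$. By (a), we also have $c(v)\in M(x)$.

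*The contradiction.* Let $z$ be a parent of this vertex $x$. Choose five colours of $M(x)$, including $c(x)$ and $c(z)$, and let $\Gamma'$ consist of the other seven colours. All children of $x$ have colours in $\Gamma'$. Let $D\subseteq\Gamma'$ consist of three colours occurring on $R(zx)$.

Apply Lemma 9 to $T(x,y)$, where $y$ is any child of $x$. We obtain a child $w$ of $x$ with $c(w)\in D$ and $|M(w)\cap\Gamma'|\ge4$. By (a) and (d), $M(w)$ also contains $c(x)$ and $c(z)$, so $|M(w)|\ge6$.

By (3), for any child $y'$ of $w$ the set $T(w,y')$ uses at most six colours. This contradicts the first assertion of Lemma 9. ∎

## 5. Concluding remark

Theorems 1 and 2 give
$$1.27<\liminf_{k\to\infty}\pi_k^{1/k}\le\limsup_{k\to\infty}\pi_k^{1/k}\le2 .$$
We have not determined the exact base of the exponential growth.
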